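\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\cal F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pb}{\bar p}

\begin{document}

\title{A Sequence of First Order Folding Transitions in Self-Avoiding Membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract:}
A stiff self-avoiding polymerized membrane with contact attraction and screened repulsion is studied on the face-centered cubic lattice. We prove that it passes from a flat phase through phases of two, three and more layers, and that each step is a {\em first order} transition in the thermodynamic limit. Any prescribed number of transitions occurs at sufficiently large stiffness. Their positions and energy jumps are obtained up to exponentially small errors. At the first transition of $N$ particles, the susceptibility is of order $N$, the free energy barrier of order $N^{1/2}$, and the finite size shift of order $N^{-1/2}$.
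\end{abstract}

\maketitle

Polymerized membranes, such as sheets of graphite oxide, are two-dimensional networks of fixed connectivity. Simulations indicate that even weak self-avoidance keeps them flat in a good solvent \cite{chen}. In a poor solvent they become compact \cite{spector}, and Abraham and Kardar \cite{ak} saw a simulated sheet reach this state by successive folds. M\"unkel and Heermann \cite{mh} concluded that the folding transitions are of first order. Their evidence was a finite size scaling analysis of the first fold with up to $1141$ particles. They left the relation between folding and unbinding open.

Other simulations of attractive membranes \cite{sim} are likewise restricted to finite sizes. On lattices, discontinuous transitions of {\em phantom} sheets have been found by numerical transfer matrices and variational approximations \cite{dg,fcc}. Mori and Kajinaga \cite{mori} obtained sequential folding for a square lattice with attraction, whose only degrees of freedom are straight, complete folds. To our knowledge, no first order folding transition has been proved for a fluctuating self-avoiding membrane. Nor has it been shown that successive folds can remain distinct as $N\to\infty$, when the energy of a crease per particle vanishes.

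Here we prove both statements for a stiff lattice membrane with a free edge. All self-avoiding configurations are summed over, including stretched bonds, terraces, overhangs and arbitrary creases. We use the contours of Pirogov and Sinai, with Zahradn\'{\i}k's idea of truncating the unstable phases \cite{ps}. That theory does not apply directly, because any two parts of the network can meet in space and infinitely many stackings are almost degenerate. We deal with this by an entropy inequality and an exploration of the contours.

The $N$ particles are labeled by $\Lambda=\T\cap[0,L]^2$, where $\T$ is the triangular lattice of unit spacing with horizontal rows. As in Ref.~\cite{fcc}, their positions $r_i$ lie on the fcc lattice with nearest neighbor distance $1$. No site may be occupied twice. Neighbors in $\Lambda$ are tethered, $r_{ij}=|r_i-r_j|\le b$, with a fixed $b\ge2$. Configurations are counted up to translation and have weight $e^{-H}$,
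\begin{equation}
H=K\sum_i\phi_i+\sum_{i<j}v(r_{ij})-\beta n,\qquad
\phi_i=\sum_{j,l\in{\rm star}(i)}\big(r_{jl}-|j-l|\big)^2 .
\label{H}
\end{equation}
The star of $i$ consists of $i$ and its six neighbors. The first sum omits the set $\partial\Lambda$ of particles with fewer neighbors. Thus $K$ penalizes stretching and bending. We call $i$ {\em regular} if $\phi_i=0$ and a {\em defect} if $\phi_i>0$. The number of {\em contacts}, or pairs at distance $1$, is $n$. The repulsion may be any function with
\[
a^{-1}e^{-ar}\le v(r)\le a\,r^{-6}\qquad(r\ge1)
\]
for some $a$, for instance a screened Coulomb potential. We regard $K$ and $v$ as entropic in origin, so that $\beta$ is the inverse temperature and $-n$ the energy. The partition function is $Z_L$.

The transitions can be anticipated from rigid stacks. Let $W(h)$ be the repulsion between a particle and a filled close-packed plane $h$ layers away, omitting the particle itself if $h=0$. A stack of $k$ adjacent planes has $6-3/k$ contacts per particle, and $H$ per particle is
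\[
e_k=\tfrac12W(0)+\sum_{h=1}^{k-1}(1-h/k)W(h)-\beta(6-3/k).
\]
Hence
\begin{equation}
e_{k+1}-e_k=\frac{3(\beta_k^0-\beta)}{k(k+1)},\qquad
\beta_k^0=\frac13\sum_{h=1}^k hW(h).
\label{ek}
\end{equation}
Fix any integer $q\ge2$. We consider $\beta\in I=[0,(\beta^0_{q-1}+\beta^0_q)/2]$ and write $e_*=\min_ke_k$.

Two observables describe the folding. For each of the four orientations of close-packed planes, fix a lattice basis $u_1,u_2,u_3$ of unit vectors at mutual angles of $60^\circ$, with $u_1,u_2$ in the plane. Lattice lines along $u_3$ are {\em columns}. A {\em run} is a maximal sequence of regular particles, with stars of that orientation, on consecutive sites of a column. Its length is the local number of layers. The global shape is given by the eigenvalues $\lambda_1^2\ge\lambda_2^2\ge\lambda_3^2$ of the gyration tensor. Following Ref.~\cite{mh}, we base the {\em order parameter} on the second one:
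\[
m=12\lambda_2^2/L^2,\qquad \chi=N\big(\langle m^2\rangle-\langle m\rangle^2\big).
\]
A flat square has $m=1$, and a square folded in half parallel to a side has $m=1/4$.

Below, $c$ and $C$ are positive constants that depend only on $a,b,q$, and $\delta$ denotes a bound of the form $e^{-cK}$. All three may change from one occurrence to the next.

{\bf Theorem.} {\em There are $K_0$ and $g>0$, depending only on $a,b,q$, such that the following holds for $K\ge K_0$.}

(A) {\em The limit $p(\beta)=\lim N^{-1}\ln Z_L$ exists on $I$. There are points $\beta_1<\dots<\beta_{q-1}$, with $|\beta_k-\beta_k^0|\le\delta$, which divide $I$ into $q$ intervals. Inside the $k$-th interval, both one-sided derivatives of $p$ are within $\delta$ of $6-3/k$, and for large $L$ the mean fraction of particles in runs of length $k$ is at least $1-\delta$. In particular, the energy per particle jumps at $\beta_k$:}
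\begin{equation}
p'(\beta_k+)-p'(\beta_k-)=\frac{3}{k(k+1)}+O(\delta).
\label{jump}
\end{equation}

(B) {\em For $\beta\le\beta_1$ the membrane is flat: $|m-1|+\lambda_3^2/L^2\le C/K^2$ with probability tending to one.}

(C) {\em For large $L$ and $\beta\in I$,}
\begin{align*}
&P(m\ge1-g)\ge1-e^{-cKL}&&\text{if }\beta\le\beta_1+cK/L,\\
&P(m\le1-2g)\ge1-e^{-cKL}&&\text{if }\beta\ge\beta_1+CK/L,\\
&e^{-CKL}\le P(1-2g<m<1-g)\le e^{-cKL}&&\text{in between.}
\end{align*}
{\em The first two events have equal weight at a point of this window, and there $cN\le\chi\le CN$.}

The proof begins by cutting the membrane into flat pieces. A {\em contour} $\gamma$ is a connected component of defects in $\T$. Its {\em hull} is $\gamma$ together with its holes. It is {\em external} if it lies in no other hull. Its {\em length} $\ell(\gamma)\le|\gamma|$ is one plus its diameter in the graph metric of $\T$.

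On the star of a regular particle, $r$ agrees with an isometry of $\T$ onto a close-packed plane. Adjacent regular particles have the same isometry, since their stars share a triangle. On the triangular lattice, the sites bordering a contour from outside form a connected set, and so do those bordering it from any one hole. Each of these sets therefore carries a single isometry.

A {\em facet} is a finite set $F\subset\T$ with such an isometry $x$. We call $x_i$ the {\em reference position} of $i$. The {\em rim} $\partial F$ consists of the sites of $F$ with a neighbor outside $F$. Let $\F$ be a finite family of facets, with $|\F|$ particles, of which $|\partial\F|$ lie on rims. A configuration of $\F$ is a self-avoiding placement of all its particles such that each facet, continued by $x$ outside $F$, obeys the tethers and has all its hulls in $F\setminus\partial F$. The energy is (\ref{H}), with pairs taken among all particles of $\F$, and the partition function is $Z(\F)$. Reference positions from different facets may coincide. Outside the hulls $r_i=x_i$. Following a lattice line out of the hull of an external contour $\gamma$ gives
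\begin{equation}
|r_i-x_i|\le(b+1)\ell(\gamma)\qquad\text{in that hull.}
\label{disp}
\end{equation}

For a constant $B$ to be chosen later, define
\begin{equation}
\pb=\sup_{\F}\frac{\ln Z(\F)-B|\partial\F|}{|\F|}.
\label{pbar}
\end{equation}
This is a convex Lipschitz function of $\beta$. Large rigid stacks give $\pb\ge-e_*$. Tethers and self-avoidance bound the entropy and the pair energy per particle, so $\pb\le C$.

To {\em freeze} a union $D$ of external contours, we specify the positions of $D$ and its neighbors, in at most $C^{|D|}$ ways. We then delete $D$ and make each hole a new facet with the isometry of its rim. What remains is a configuration of a family with at most $6|D|$ additional rim particles. Every defect has $\phi_i\ge c_0>0$, so $H$ has decreased by at least $(c_0K-C)|D|\ge4\tau|D|$, where $\tau=c_0K/5$. For $K$ large compared with $B$, the configurations in which $D$ is a union of external contours thus have total weight at most
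\begin{equation}
e^{-3\tau|D|}\exp\big(\pb|\F|+B|\partial\F|\big).
\label{peierls}
\end{equation}

One contour can obstruct the removal of another, so we group them. Put $A=10(b+q)$. Two connected sets, with hulls inside facets, are {\em linked} if the reference positions of their hulls come within $A$ times the sum of their lengths. A {\em chain} $\Gamma$ is a sequence of disjoint such sets, each linked to the next. Its length $\ell(\Gamma)$ and its number of particles $|\Gamma|$ are sums over its members. It {\em occurs} if all members are external contours. It is {\em plain} if it has only one member, or if none of its particles shares its reference position with another particle.

At most $C^s$ plain chains with $s$ particles contain a given particle $i$ in their first hull. Indeed, there are exponentially many connected sets of given size, and each member can be attached to the preceding one in at most $C(\ell+\ell')^3$ places, where $\ell,\ell'$ are their lengths. Summing over these chains gives
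\begin{equation}
\sum_{\Gamma:\ \ell(\Gamma)=\ell}e^{-\tau|\Gamma|}\le e^{-\tau\ell/2}.
\label{count}
\end{equation}

We first study an isolated stack. For a finite set $G\subset\T$ of columns and $k\le q$, take the facets $G+hu_3$, $0\le h<k$. Let $Z_k^M(G)$ be their partition function under two restrictions: no chain longer than $M$ occurs, and the hull of each external contour $\gamma$ is at distance at least $A^2\ell(\gamma)$ from $\T\setminus G$.

By (\ref{disp}), all particles then stay in the columns of $G$. One whose reference column is at distance $y$ from $\T\setminus G$ has repulsion at most $Cy^{-3}$ with everything in the other columns. These terms sum to at most $C|\partial G|$. Contours over disjoint sets $G,G'$ are never linked. Therefore
\begin{equation}
Z_k^M(G\cup G')\ge Z_k^M(G)\,Z_k^M(G')\,e^{-C|\partial G|}.
\label{glue}
\end{equation}
Tiling with rhombi $R_s$ of $s^2$ columns shows that $p_k^M=\lim_s(ks^2)^{-1}\ln Z_k^M(R_s)$ exists, and that
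\begin{equation}
\ln Z_k^M(R_s)\le kp_k^Ms^2+Cs.
\label{rhomb}
\end{equation}
The numbers $p_k^M$ are continuous in $\beta$, nondecreasing in $M$, and at most $\pb$. We claim that {\em if $M=0$ or $\pb-p_k^M\le M^{-10}$, then every $G$ satisfies}
\begin{equation}
\big|\ln Z_k^M(G)-kp_k^M|G|\big|\le C|\partial G| .
\label{stack}
\end{equation}
It is essential that this $C$ does not depend on $B$, $K$ or $M$.

To prove this, take the Gibbs measure of $Z_k^M(R_s)$ and let $s\to\infty$ with $G$ and $M$ fixed. Links divide the external contours into {\em clusters}. Let $\nu_\ell$ count the clusters whose longest chain has length $\ell$. Such a cluster has diameter at most $C\ell$. The number $2^{\nu_\ell}$ is at most the number of sets of disjoint occurring chains of length $\ell$. So (\ref{peierls}) and (\ref{count}) give
\[
\langle2^{\nu_\ell}\rangle\le\exp\big[ks^2(\pb-p_k^M+e^{-\tau\ell/2})+o(s^2)\big].
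\]
For $M\ge1$, Jensen's inequality yields
\begin{equation}
\limsup_{s\to\infty}s^{-2}\sum_{\ell\le M}\ell^4\langle\nu_\ell\rangle\le C\big(M^{-5}+e^{-\tau/2}\big)\le C.
\label{moment}
\end{equation}
For $M=0$ there are no clusters.

Let $\xi=r-x$ be the displacement field. For a translate $G+z$, keep the clusters all of whose contours obey the distance restriction in $G+z$. Reset the particles in the hulls of all other clusters to their reference positions. By (\ref{disp}), a particle occupying one of these positions belongs to the same cluster, so self-avoidance is preserved. We obtain a configuration $\xi^z$ counted in $Z_k^M(G+z)$.

A reset cluster that meets $G+z$ lies within $C\ell$ of $\partial G+z$. For a given cluster this happens for at most $C\ell^2|\partial G|$ translates. Given a nearby boundary column, the cluster can be described by $C\ell^2$ bits. The restriction $\xi|_{G+z}$ is recovered from $\xi^z$ by listing these clusters for each boundary column. Hence the entropies obey
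\[
|G|\,S(\xi)\le\sum_zS(\xi|_{G+z})\le\sum_zS(\xi^z)+C|\partial G|s^2+o(s^2).
\]
The sums run over the $s^2+O(s)$ translates meeting $R_s$, and the second step uses (\ref{moment}). The first is Shearer's inequality \cite{shearer}: if each variable belongs to at least $j$ sets of a collection, the entropies of these sets add up to at least $j$ times the joint entropy.

For the energy we similarly have
\[
\sum_z\langle H(\xi^z)\rangle\le|G|\langle H(\xi)\rangle+C|\partial G|s^2+o(s^2).
\]
Here each elastic or repulsive term is nonnegative and is counted at most $|G|$ times. Resetting a cluster changes the pair energy by at most $C\ell^2$. A contact between particles whose reference columns are a distance $y$ apart is counted at least $|G|-Cy|\partial G|$ times. We have $y\le C$, except for at most $C\ell^2$ contacts per cluster, which have $y\le C\ell$. All errors are thus covered by (\ref{moment}), and translates not contained in $R_s$ contribute $O(s)$.

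The variational principle gives $\ln Z_k^M(G)\ge S(\xi^z)-\langle H(\xi^z)\rangle$. Summing over $z$ and dividing by $s^2$ proves the lower bound in (\ref{stack}).

For the upper bound, enclose a connected $G$ in a rhombus of side $C|\partial G|$. Apply the lower bound to the rest of the rhombus, and use (\ref{glue}) and (\ref{rhomb}). Different components of a general $G$ only repel each other, so their upper bounds multiply. This proves (\ref{stack}).

Let $M_k$ be the largest $M\in\{0,1,\dots,\infty\}$ such that $\pb-p_k^j\le j^{-10}$ for all integers $1\le j\le M$. The central step is to show that, {\em for a suitable $B=B(a,b,q)$, at least one of $M_1,\dots,M_q$ is infinite.} Suppose that all are finite. Then
\begin{equation}
p_k^{M_k}\le p_k^{M_k+1}<\pb-(M_k+1)^{-10}.
\label{deficit}
\end{equation}
We shall deduce that the supremum in (\ref{pbar}) is smaller than $\pb$.

Call a particle $i$ of a family {\em $\ell$-safe} if, for some $k\le q$ with $M_k\ge\ell$, the following holds. In the ball of radius $A^3\ell$ about $x_i$, the reference positions are exactly the sites of $k$ adjacent close-packed planes. Each is used once, by a non-rim particle of a facet parallel to these planes. An $\ell$-safe particle is also safe for smaller $\ell$. Let $\ell_i$ be the least $\ell\ge1$ for which $i$ is not $\ell$-safe, and put
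\[
Q(\F)=2\sum_i\sum_{\ell\ge\ell_i}e^{-\tau\ell/2}\le4\sum_ie^{-\tau\ell_i/2}.
\]
A configuration is {\em safe} if the first hull of every occurring chain $\Gamma$ consists of $\ell(\Gamma)$-safe particles. We first bound the weight of the safe configurations:
\begin{equation}
Z^{\rm safe}(\F)\le\exp\big[(\pb-\eta)|\F|+B_0|\partial\F|-Q(\F)\big].
\label{safe}
\end{equation}
Here $0<\eta\le1$ is independent of $\F$, and $B_0$ depends only on $a,b,q$.

If a safe configuration exists, all reference positions are distinct, since particles in hulls are safe and all others have $r_i=x_i$. Two nonparallel close-packed planes that enter a ball of radius $\rho\ge1$ share a lattice site within $C\rho$ of it. Consequently, {\em if no rim lies within $C\rho$, the facets entering the ball are parallel and fill their planes there.}

Form runs from the reference positions, using the orientations of the facets. The runs of length $k\le q$ that occupy the same $k$ planes make up a {\em block}, which is a stack over some set $G$ of columns. All longer runs make up one further block. Let $N_k$ and $N_>$ be the numbers of particles in these two kinds of runs.

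By the observation just made, boundary columns of the sets $G$ lie within $C$ of a rim. So do contacts between undisplaced particles of different blocks. A displaced particle has no contact with another block, by safety and (\ref{disp}). Thus $\sum_G|\partial G|$ and the number of contacts between blocks are at most $C|\partial\F|$. Safety also implies that the configuration in a block with $k$ layers is counted in $Z_k^{M_k}(G)$.

The long block contains no contour. By (\ref{ek}), $e_k\ge e_*+2c$ for all $k>q$. Cut off $v$ at a fixed range, so large that each $e_k$ decreases by less than $c$. A particle of the long block farther than $C$ from all rims then has the contacts, and at least the truncated repulsion, of the corresponding particle in an infinite stack as thick as its run. The energy of this block is therefore at least
\begin{equation}
(e_*+c)N_>-C|\partial\F|.
\label{long}
\end{equation}
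If $V$ is a lower bound on the repulsion between blocks, (\ref{stack}) now gives
\[
\ln Z^{\rm safe}(\F)\le\sum_{k\le q}p_k^{M_k}N_k+(\pb-c)N_>-V+C|\partial\F|.
\]

It remains to pay for $Q$. Each particle $i$ falls into at least one of four cases.

(i) A rim lies within $C\ell_i$. These particles contribute at most $C|\partial\F|\sum_\ell\ell^3e^{-\tau\ell/2}\le|\partial\F|$.

(ii) It belongs to the long block. It contributes at most $4e^{-\tau/2}\le c/2$.

(iii) Its run has length $k\le q$ and $\ell_i>M_k$. It contributes at most $\frac12(M_k+1)^{-10}$, which is half the deficit in (\ref{deficit}).

(iv) A particle $j$ of another block has $|x_i-x_j|\le A^3\ell_i$. By safety, an external contour whose hull contains $i$ or $j$ has length at most $2\ell_i$. Hence $r_{ij}\le C\ell_i$ in every safe configuration. Each pair is used at most twice, so $i$ supplies $ce^{-C\ell_i}\ge4e^{-\tau\ell_i/2}$ to $V$.

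The unused halves in (ii) and (iii) provide $\eta$, and (\ref{safe}) follows. We now fix $B=B_0$.

An arbitrary configuration is reduced to a safe one as follows. A plain chain $\Gamma$ is {\em suspect} if its first hull contains a {\em witness}, a particle that is not $\ell(\Gamma)$-safe. If no suspect chain occurs, the configuration is safe. Indeed, the chains with one member show that all reference positions are distinct, and then every chain is plain.

Initially all chains are open. Choose an open suspect chain of maximal length, breaking ties by a fixed rule, and ask whether it occurs. If it does not, close it. If it does, freeze its members, pass to the new family, and reopen every chain that has a particle in one of their hulls. A closed chain never occurs, since a contour becomes external only when one surrounding it is frozen. The procedure therefore ends with a frozen set $D$ and a safe configuration of some family $\F'$. We claim that
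\begin{equation}
2\sum_{\rm questions}e^{-\tau|\Gamma|}\le Q(\F')+|D|.
\label{questions}
\end{equation}

Assign each question to a pair $(i,\ell)$, formed by a witness and the length of the chain. Freezing $\gamma$ {\em disturbs} this pair if a particle in or adjacent to the hull of $\gamma$ has its old or new reference position within $A^3\ell$ of $x_i$. Between disturbances nothing changes in this ball, and no chain assigned to $(i,\ell)$ is reopened. By (\ref{count}), each such period contributes at most $2e^{-\tau\ell/2}$ to (\ref{questions}). If a question is asked in the last period, then $i$ is not $\ell$-safe in $\F'$. These periods contribute at most $Q(\F')$.

Now consider a question in a period that is ended by freezing $\gamma$. At the time of the question, every external contour of length $\ell'>\ell$ has an $\ell'$-safe hull, or it would have been chosen first. This has two consequences.

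First, $i$ lies in no such hull, so $|r_i-x_i|\le(b+1)\ell$.

Second, $\ell(\gamma)<4\ell$. Otherwise, the external hull containing $\gamma$ at that time belongs to a contour of length $\ell'\ge4\ell$. By (\ref{disp}) and the definition of a disturbance, one of its particles then has reference position within $A^3\ell+3(b+1)\ell'$ of $x_i$. Since $2A^3\ell+3(b+1)\ell'\le A^3\ell'$, this would make $i$ $\ell$-safe.

It follows that $r_i$ lies within $C\ell$ of the actual position of a fixed particle of $\gamma$. By self-avoidance, at most $C\ell^3$ particles $i$ qualify. Each frozen contour thus accounts for at most $\sum_\ell C\ell^3e^{-\tau\ell/2}\le1$, which proves (\ref{questions}).

We sum over the outcomes as in Kraft's inequality for codes. Give the answer ``no'' the probability $1-e^{-\tau|\Gamma|}$, and divide the remainder equally among the at most $C^{|\Gamma|}$ ways of freezing $\Gamma$. The probabilities of all outcomes add up to at most one. By (\ref{questions}), an outcome reached by some configuration has probability at least $e^{-2\tau|D|-Q(\F')}$. By (\ref{safe}), the configurations leading to it have weight at most
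\[
e^{-4\tau|D|}Z^{\rm safe}(\F')\le e^{-3\tau|D|-Q(\F')}\exp\big[(\pb-\eta)|\F|+B|\partial\F|\big].
\]
Hence $\ln Z(\F)\le(\pb-\eta)|\F|+B|\partial\F|$ for every $\F$, contradicting (\ref{pbar}). We conclude that the closed sets
\[
I_k=\{\beta\in I:\ \pb-p_k^M\le M^{-10}\text{ for all }M\ge1\},\qquad k\le q,
\]
cover $I$.

We return to the single membrane with a free edge. For $\beta\in I_k$, fold it like an accordion into $k$ equal groups of rows. Each row runs along $u_1$. Successive rows are offset by $u_2$ within odd groups, by $u_1-u_2$ within even groups, and by $u_3$ between groups. All bonds have length one, and there are at most $C(k-1)L$ defects. All but $CL$ particles form a stack over a set $G$ with $|\partial G|\le CL$. Insert there the configurations of $Z_k^M(G)$, with $M=\lceil L^{1/5}\rceil$. Then (\ref{stack}) gives
\begin{equation}
\ln Z_L\ge\pb N-CL-C(k-1)KL .
\label{lower}
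\end{equation}

For an upper bound, let $D_\ell$ be the union of the contours that are adjacent to $\partial\Lambda$ or have length at least $\ell$. The hulls of the other contours avoid $\partial\Lambda\cup D_\ell$. Each component of the complement of this set is therefore a facet with a single isometry. These isometries are determined by the bond vectors near $\partial\Lambda\cup D_\ell$, for which there are at most $C^{L+|D_\ell|}$ choices. As in (\ref{peierls}), a given $D_\ell$ has weight at most $\exp(\pb N+CL-3\tau|D_\ell|)$. Summing over its components, we find
\begin{equation}
Z_L\big\langle e^{\tau|D_\ell|}\big\rangle\le\exp\big(\pb N+CL+Ne^{-\tau\ell}\big).
\label{upper}
\end{equation}
With $\ell=\ell_0=\lceil\ln L\rceil$, the two bounds show that $p$ exists and equals $\pb$.

Part (A) now follows from convexity. Let $\beta\in I_k$, and take first $s$ and then $M$ large in (\ref{moment}). The mean fraction of particles in hulls is at most $\delta$, so the stack has $6-3/k+O(\delta)$ contacts per particle. Jensen's inequality and $p\ge p_k^M$ then produce a supporting line of $p$ at $\beta$ with this slope. By Markov's inequality, half of the weight lies on configurations with a fraction at most $\delta$ of displaced particles. They have entropy at most $\delta$ and energy at least $e_k-\delta$ per particle. Thus $-e_*\le p\le-e_k+\delta$ on $I_k$.

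By (\ref{ek}), the midpoint of $[\beta_{k-1}^0,\beta_k^0]$ can belong only to $I_k$, so no $I_k$ is empty. Slopes of supporting lines increase with $\beta$, so every point of $I_k$ lies at or below every point of $I_j$ for $j>k$. The $I_k$ are therefore consecutive closed intervals. At a common endpoint $\beta_k$ we have $|e_k-e_{k+1}|\le\delta$, and hence $|\beta_k-\beta_k^0|\le\delta$. The bounds on the derivatives and (\ref{jump}) follow.

To identify the layers, combine (\ref{lower}) and (\ref{upper}). For large $L$ and all $\ell$,
\begin{equation}
P\big(|D_\ell|>Ne^{-\tau\ell}+L^{3/2}\big)\le e^{-L^{3/2}} .
\label{tail}
\end{equation}
The case $\ell=1$ bounds the number of all defects, and hence the entropy, by $\delta N$. So $\langle H\rangle\le(e_*+\delta)N$. Delete all defects and divide the regular particles into blocks as before. A block with $j\le q$ layers has energy $e_j$ per particle up to boundary terms, and (\ref{long}) applies to the long block. Therefore
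\[
\sum_{j\le q}(e_j-e_*)\langle N_j\rangle+c\langle N_>\rangle\le\delta N,\qquad
\langle n\rangle=\sum_{j\le q}(6-3/j)\langle N_j\rangle+O(\delta N).
\]
By (\ref{ek}), the first relation leaves only $j=k$ and at most one neighboring value. Inside $I_k$, convexity gives $\langle n\rangle/N=6-3/k+O(\delta)$ for large $L$. The second relation then gives $\langle N_k\rangle\ge(1-\delta)N$. This completes (A).

The global shape is controlled by $X=|D_{\ell_0}|/L$. For $\beta\in I_k$, (\ref{lower}) and (\ref{upper}) give
\begin{equation}
P(X\ge y)\le\exp\big[(C+C(k-1)K-\tau y)L\big].
\label{X}
\end{equation}
The hulls of the contours outside $D_{\ell_0}$ contain at most $\sum_{\ell<\ell_0}C\ell|D_\ell|$ particles. By (\ref{tail}) and (\ref{X}), this number is at most $\delta N$ and $X\le C$, except with probability $e^{-KL}$. We call such configurations {\em typical}, and write $E=n/N-3$ for the excess of contacts.

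By the relative isoperimetric inequality in a square, all but $CX^2N+CL$ particles lie in one component of $\Lambda\setminus(\partial\Lambda\cup D_{\ell_0})$. By (\ref{disp}), they are within $C\ln L$ of one flat copy of $\Lambda$. Two undisplaced particles of the same facet are in contact exactly when they are bonded. Typical configurations therefore satisfy
\begin{equation}
-\delta\le E\le\delta+CX^2,\qquad |m-1|+\lambda_3^2/L^2\le CX^2+o(1).
\label{flat}
\end{equation}
For $k=1$, (\ref{X}) gives $X\le C/K$ with probability tending to one. This proves (B).

Conversely, {\em for each $\theta>0$ there is $g\in(0,1/4)$, independent of $K$, such that for large $K$ and $L$ typical configurations obey}
\begin{equation}
E>\theta\quad\Longrightarrow\quad m\le1-2g .
\label{folded}
\end{equation}
To see this, cut only along $\partial\Lambda\cup D_{\varepsilon L}$, with $\varepsilon$ a small multiple of $\theta$. The remaining hulls contain at most $(\delta+C\varepsilon)N$ particles. The cut has at most $CL$ sites, in components of at least $\varepsilon L$ sites, so at most $C\varepsilon N$ particles lie within $\varepsilon L$ of it. There are more than $\theta N$ contacts that are not bonds. One of them must join two particles $i,j$ of neither kind. These lie in different facets, so $|i-j|\ge\varepsilon L$. The tethers then force $r_{i'j'}\le|i'-j'|/2$ for all $i',j'$ within $c\varepsilon L$ of $i$ and $j$, respectively.

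For an arbitrary pair $i',j'$, follow a lattice path along the segment between them. Since facets are isometric, $r_{i'j'}$ exceeds $|i'-j'|$ by at most $C\ln L$, plus $C$ for each site of $\partial\Lambda\cup D_{\ell_0}$ on the path. A site lies on at most $CL^3$ of these paths, so the mean excess is $O(\ln L)$. Consequently
\[
2\lambda_2^2\le\frac1{2N^2}\sum_{i',j'}r_{i'j'}^2\le\big(\tfrac16-c\varepsilon^6+o(1)\big)L^2,
\]
which is (\ref{folded}).

For (C), put $\beta=\beta_1+t/L$ with $t\ge0$. This reweights the measure at $\beta_1$ by $e^{tEN/L}$. The normalization is at least $\frac12e^{-C\delta tL}$ by (\ref{flat}). It is also at least $e^{tN/L-CKL}$ by (\ref{lower}) and (\ref{upper}), because the slope of $p$ exceeds $4$ above $\beta_1$. Using (\ref{X}) at $\beta_1\in I_1$, we obtain for any $\theta'\ge0$
\begin{align}
P(X\ge y,\ E\le\theta')&\le\exp\big[(C-\tau y+C(\theta'+\delta)t)L\big],\label{rw1}\\
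P(E\le\tfrac12)&\le\exp\big[(CK-ct)L\big].\label{rw2}
\end{align}
Choose $T=CK$ so that (\ref{rw2}) is at most $e^{-KL}$ at $t=T$. This probability decreases with $\beta$, so the bound holds for all $t\ge T$.

Now let $t\le T$. A typical configuration with $y\le X\le2y$ has $E\le\delta+Cy^2$. Since $T/\tau$ is a constant, there is $y_1>0$, independent of $K$, such that (\ref{rw1}) bounds the probability of these configurations by $e^{(C-\tau y/2)L}$ for all $y\le y_1$. Next choose a small $\theta\le\frac12$, independent of $K$, such that (\ref{rw1}) gives $P(X\ge y_1,\,E\le\theta)\le e^{(C-\tau y_1/2)L}$. Take $g$ from (\ref{folded}). Finally choose $y_2\le y_1$ so that $X<y_2$ implies $m\ge1-g$ in (\ref{flat}). Summing over dyadic values of $y$, we get for large $K$
\[
P(X\ge y_2,\ E\le\theta)\le e^{-cKL}.
\]
With (\ref{flat}) and (\ref{folded}), this is the upper bound in the third line of (C). The first line follows from (\ref{X}) for $\beta\le\beta_1$, and from (\ref{rw1}) with $y=y_2$ and $\theta'=3$ for $0\le t\le cK$. The second follows from (\ref{rw2}) and (\ref{folded}).

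For the remaining lower bound, fold back a strip of width $wL$. Insert the configurations of $Z_2^M$ and $Z_1^M$ in the doubled and the single part, as in (\ref{glue}) and (\ref{lower}). Since $\beta_1\in I_1\cap I_2$, they have probability at least $e^{-CKL}$ at $\beta_1$, and hence for all $0\le t\le T$. Their displacements are $o(L)$. So $m$ tends to a continuous function of $w$, which runs from $1$ to $1/4$ on $[0,\frac12]$. We choose $w$ to make it $1-3g/2$. By continuity in $\beta$, the window contains a point of equal weight, and the variance of $m$ there is at least $g^2/5$. As $m$ is bounded, the proof is complete.

Our main result is thus a sequence of distinct {\em first order} folding transitions of an infinite self-avoiding membrane, with the energy jumps (\ref{jump}). The constants depend on $v$ only through $a$. The theorem therefore also applies when all couplings in (\ref{H}) are proportional to the inverse temperature, which ranges over a compact interval of positive values, and a field rescales the attraction as in Ref.~\cite{mh}. It then gives $q-1$ first order lines in the temperature-field plane, crossed by varying the field.

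Part (C) establishes, for this model, the double peak and the law $\chi\propto N$ observed in Ref.~\cite{mh}. Two other laws differ from those used there. The equal weight point is shifted by an amount of order $N^{-1/2}$ rather than $N^{-2}$, as is known for spin systems with free boundaries \cite{bk}. The barrier is of order $N^{1/2}$, whereas the fit in Ref.~\cite{mh} gave $N^{1.3}$.

The proof also settles the relation to unbinding in this model. In the $k$-th phase, $p=\lim_Mp_k^M$, which is computed from $k$ separate sheets with no crease joining them. At $\beta_1$ a bound pair of sheets and two isolated sheets have equal free energies. It was suggested in Ref.~\cite{mh} that the attraction exerted by the crease may cause the discontinuity. Here the crease contributes only at order $L$. It delays the folding of a finite membrane, but affects neither $\beta_k$ nor the latent heat.

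Our argument needs the lattice, a large stiffness and the repulsive tail. It does not cover the off-lattice Lennard-Jones membrane of Ref.~\cite{mh}, for which a proof remains open. It also leaves open which pattern of creases is selected in each folded phase.

\end{document}
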